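# Double covers of Drinfeld modular curves and curves of every genus with many points

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $N_Q(g)$ be the largest number of rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\mathbb F_Q$. If $Q=q^2$ is a square, then

$$\limsup_{g\to\infty} N_Q(g)/g=q-1. \tag{1}$$

The upper bound is due to Drinfeld and Vlăduţ [D-V], and modular curves attain it ([I], [T-V-Z]). Such curves have rather special genera; those of the curves $X_0(N)$, for instance, form a set of density zero [C-W-Z]. It is an open problem whether (1) holds with a limit in place of the upper limit.

Serre [S] asked whether the lower limit is positive. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve [E] proved this for every $Q$. For $Q=q^2$ they found a lower bound asymptotic to $q/2$, using double covers of modular curves in which about half of the rational points split. We shall prove that for every odd prime power $q\ge5$

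$$N_{q^2}(g)>\frac{4q-6}{5}\,g\qquad\text{for all sufficiently large } g. \tag{2}$$

So for large odd $q$ the fraction of (1) that is reached in every large genus rises from one half to four fifths. This does not decide whether the limit exists, and we do not treat $q=3$ or even $q$.

As in [E] we use double covers $Y^2=\tau$. Our function $\tau$ takes values in $\mathbb F_q$ at the supersingular points of a Drinfeld modular curve, so all these points split unless $\tau$ vanishes there. The difficulty is to prescribe the genus exactly. We express it in the number of zeros of a polynomial over $\mathbb F_Q$ in which sums of products of two or three linear forms can be chosen freely.

In Section 1 we describe the modular curves. Section 2 introduces the functions from which $\tau$ is built, and in Section 3 we compute the genus of the double cover. Section 4 contains four elementary lemmas, which are combined in Section 5 to prove (2).

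Throughout, $q\ge 5$ is a power of an odd prime $p$, $Q=q^2$ and $k=\mathbb F_Q$. A bar over a form denotes conjugation of its coefficients over $\mathbb F_q$, while $\bar k$ is an algebraic closure of $k$. We fix $\iota\in k^*$ with $\iota^q=-\iota$. Implied constants depend only on $q$.

## §1. Fibre products of Drinfeld modular curves.

Let $K=\mathbb F_{q^j}$ and let $\beta_0\in K^*$ satisfy $K=\mathbb F_q(\beta_0^2)$. A *block of degree* $j$ is a triple $(R,\beta,V)$ of one of three kinds:

- *simple:* $R=V=K$ and $\beta=\beta_0$;
- *double:* $R=V=K[\varepsilon]$ with $\varepsilon^2=0$, and $\beta=\beta_0+\varepsilon$;
- *full:* $R=K$, $V=K^2$ and $\beta=\beta_0$.

The conjugates of $\beta_0^2$ are the *eigenvalues* of the block. Different blocks are always required to have different eigenvalues. There are $(q-1)/2\geq2$ possible eigenvalues for $j=1$, and at least $q^j/4$ for $j\ge3$.

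Let $\sigma$ raise the coordinates of a vector, taken in an $\mathbb F_q$-basis, to the $q$-th power. The equation

$$v^{\sigma^2}=v+t\beta v^\sigma, \tag{3}$$

in which $v$ lies in $R$ with scalars extended, defines a finite étale cover of the affine $t$-line. For two solutions the pairing $\langle v,v'\rangle=v^\sigma v'-vv'^\sigma$ changes sign under $\sigma$, so it lies in $\iota R$.

The cover attached to a simple, double or full block consists respectively of the solutions $v\ne0$, the solutions $v\not\equiv0 \bmod\varepsilon$, or the pairs of solutions with $\langle v,v'\rangle=\iota$. A *twin* is a pair of simple blocks with the same field $K$ of even degree. Its cover is the fibre product of the two covers, divided by the free action $(v,v')\mapsto(cv,c^{-1}v')$ of $K^*$. From now on the term simple block refers to blocks outside the twins. With $z=\#K$, the covers of a simple block, a double block, a full block and a twin have degrees

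$$z^2-1,\qquad z^2(z^2-1),\qquad z(z^2-1),\qquad (z+1)(z^2-1). \tag{4}$$

Take finitely many blocks and twins, including two simple blocks $A,A'$ of degree 1. Let $X$ be the smooth completion of the fibre product of their covers, and let $N$ be its degree over the $t$-line. The fibre $\Omega$ over $t=0$ consists of $N$ points, all rational over $k$. The geometric points over $t=\infty$ are the *cusps*.

Over $\bar k$, equation (3) describes torsion points of the Drinfeld module $T\mapsto(x\mapsto x^{Q}-tx^q)$. That such curves are irreducible and attain (1) is well known (see [J], [G]). We include a proof because we need details about the cusps.

Extend the degree in $t$ to an algebraic closure of $\bar k((1/t))$. A *sheet* is one of the $N$ points of $X$ over $t$ with values in this field. Choose $\theta$ with $\theta^{q(q-1)}=t$. Comparing degrees in (3), we see that every solution has the form

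$$v=\theta(\lambda+\text{terms of negative degree}),\qquad \lambda^\sigma=\beta\lambda, \tag{5}$$

with $\lambda\in R\otimes\bar k$. If $\lambda=0$, then all coordinates of $v$ have degree $\le-1/(q-1)$. We call $v$ *small* if $\lambda=0$ and *large* otherwise.

**(1.1) Proposition.** *i) The curve $X$ is geometrically irreducible. If $N_\infty$ is the number of cusps, then*
$$2g(X)-2=\frac{2N}{q-1}-(q+2)N_\infty .$$

*ii) A cusp $x$ has ramification index $(q-1)w_x$, with $w_x$ a power of $p$. If a simple block of degree $j$ is large at $x$, then $q^j$ divides $w_x$.*

*iii) Prescribe for each simple block whether it is large or small. The number of cusps with this pattern is prime to $p$ and does not depend on the pattern.*

*iv) On a random sheet the simple blocks are small independently of each other, a block of degree $j$ with probability $1/(q^j+1)$. If such a block is present, then $N_\infty\le2Nq^{-j}$.*

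*Proof.* In this proof $R$ is the product of the rings $R_i$ of all blocks, so that $R=\mathbb F_q[\beta^2]$. Put $u=t^{-1/(q-1)}$. For $v=u\tilde v$, equation (3) reads $\tilde v+\beta\tilde v^\sigma=u^{Q-1}\tilde v^{\sigma^2}$. By Lang's theorem and Hensel's lemma the small solutions form a free module $Rs$. Here $s=u(\mu+\cdots)$ is defined over $\bar k((u))$, and $\mu$ is a unit with $\mu=-\beta\mu^\sigma$.

The map $v\mapsto\langle v,s\rangle$ has kernel $Rs$, so by counting it maps onto $\iota R$. Hence the solutions have a basis $s,\zeta s$ with
$$\zeta^\sigma-\zeta=\iota/(ss^\sigma)=cu^{-q-1}+\cdots ,$$
where $c$ is a unit and $c^\sigma=-\beta^2c$. An $\mathbb F_q$-linear form which kills $c$ kills all $\beta^{2i}c$, and is therefore zero. So $\zeta$ generates an extension of $\bar k((u))$ with group $(R,+)$, and every non-trivial character of this group has conductor exponent $q+2$. In particular, the wild inertia group is the full unipotent group fixing $s$.

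The geometric monodromy group preserves the pairing, so it lies in $SL_2(R)$. It cannot preserve the line of small solutions over the residue field of $R_i$. Otherwise their coordinates would be integral over $\bar k[t]$ with all conjugates of negative degree, and would vanish. The group therefore contains two opposite unipotent subgroups of each $SL_2(R_i)$, and equals $SL_2(R)$. This gives irreducibility.

On the sheets of a simple block, wild inertia has $z-1$ large orbits of length $z$ and $z-1$ small orbits of length 1. For a double block, a full block and a twin it has $(z-1)(3z-1)$, $z^2-1$ and $4(z-1)$ orbits. Its orbits on the sheets of $X$ are the products of these. The tame quotient $\mathbb F_q^*$ permutes them freely, since it does so for $A$. This proves ii), iii) and iv).

Finally, the different exponent at $x$ is $(w_x-1)(q+2)+w_x(q-2)$, and $\sum w_x=N/(q-1)$. The Hurwitz formula gives i). $\square$

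## §2. Determinant functions.

From now on $V$ is the direct sum of the spaces of all blocks, $B$ is multiplication by $\beta$ on $V$, and $v$ is the vector of all coordinates. We put $y=v^\sigma$. Starting from $e_0=e_0^*=1$ we define
$$e_r=e_{r-1}^*\wedge B^{r-1}v,\qquad e_r^*=e_{r-1}\wedge B^{r-1}y,$$
$$h_r=e_{r-1}\wedge B^rv,\qquad c_r=e^*_{r-2}\wedge B^{r-1}y\wedge B^{r+1}y,\qquad c_1=0 .$$

For a $k$-linear form $\omega$ on $\bigwedge^rV\otimes k$ we call $\phi=\omega(e_r)$ a *determinant function of order* $r$, and we call $\bar\omega(c_r)$ its *symbol*. These functions are Frobenius analogues of the Wronskians which occur in Darboux transformations. We shall only use forms $\omega$ that are invariant under the groups $K^*$ of the twins, so that all our functions live on $X$.

**(2.1) Lemma.** *The function $\psi=\bar\omega(h_r)$ satisfies*
$$\phi^Q-\phi=t\psi^q,\qquad \psi=\psi^Q+t\psi_1+t^2\psi_2,$$
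*where $\psi_1,\psi_2$ are $q$-th powers of polynomials in the coordinates of $v$, and $\psi_2$ is the symbol of $\phi$. For $r=1$ we have $\psi=\bar\omega(Bv)$ and $\psi_1=-\bar\omega(B^2y)$.*

*Proof.* Put $v_2=v^{\sigma^2}=v+tBy$. In $e_r^*$ every factor $B^iv$ is followed by $B^{i+1}y$. So $e_r^*$ does not change when $v$ is replaced by $v_2$. Since $\sigma$ sends $(v,y)$ to $(y,v_2)$, we get

$$e_r^\sigma=e_r^*,\qquad e_r^{\sigma^2}=e^*_{r-1}\wedge B^{r-1}v_2=e_r+th_r^\sigma. \tag{6}$$

This gives the first identity. For $r\ge2$ we expand
$$h_r=e^*_{r-2}\wedge B^{r-2}(v_2-tBy)\wedge B^r(v_2-tBy)$$
in powers of $t$. The coefficients are polynomials in $y$ and $v_2$, hence $q$-th powers. The first is $h_r^{\sigma^2}$ and the last is $c_r$. The case $r=1$ follows directly from (3). $\square$

We put $\delta_r=(1-q^{-r})/(q-1)^2$. On a given sheet, $\lambda$ denotes the vector formed by the leading terms (5) of all blocks.

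**(2.2) Lemma.** *Let $\phi=\omega(e_r)$ and fix a sheet.*

*i) We have $\deg\phi\le\delta_r$.*

*ii) If $r\geq 2$ and $\omega=\ell_1\wedge\dots\wedge\ell_r$, where some $\ell_i$ is a form on a small simple block, then $\deg\phi\le\delta_{r-2}$.*

*iii) If $\omega=\ell_1\wedge\dots\wedge\ell_r$ with non-zero $\mathbb F_q$-linear forms on $r$ different large simple blocks, then $\deg\phi=\delta_r$. The same holds for a non-empty sum of such functions of order $r$, provided that the sets of products of $r$ eigenvalues, one from each block involved, are pairwise disjoint.*

*iv) Let $(v',v'')$ be the two components of a full block of degree 5, and let $\ell_1,\dots,\ell_5$ be an $\mathbb F_q$-basis of the dual of $K$. If $\omega$ is the exterior product of the forms $\ell_i(v')+\iota\ell_i(v'')$, then $\deg\phi=\delta_5$.*

*Proof.* By (6) we have $e_r^\sigma=e_{r-1}\wedge B^{r-1}v^\sigma$, and induction gives
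$$e_r^{\sigma^{r-1}}=v\wedge Bv^\sigma\wedge\dots\wedge B^{r-1}v^{\sigma^{r-1}}.$$
So $\phi^{q^{r-1}}$ has degree at most $(1+q+\dots+q^{r-1})\deg\theta$. A small row lowers this bound by at least $(1+q)\deg\theta$. This proves i) and ii).

In iii) and iv) the coefficient of $\theta^{1+q+\dots+q^{r-1}}$ is the Moore determinant
$$\det\bigl(\ell_i(B^{2j}\lambda)\bigr)=\det\bigl(\ell_i(\lambda)^{Q^j}\bigr),$$
where the $\ell_i$ stand for the factors of $\omega$. It is non-zero exactly when the $\ell_i(\lambda)$ are independent over $k$.

View $\bar k$ as a $k[T]$-module on which $T$ acts as the $Q$-th power. Non-zero elements killed by pairwise coprime polynomials are independent. In iii) each $\ell_i(\lambda)$ is non-zero, because the forms killing $\lambda$ are stable under $B$. It is killed by the characteristic polynomial of $B^2$ on its block. So the determinant is non-zero. The determinant itself is multilinear in the $r$ components of $\lambda$, so it is killed by the characteristic polynomial of $B^2\otimes\dots\otimes B^2$ on the tensor product of the $r$ blocks. This gives the statement on sums.

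In iv) the leading terms $\lambda',\lambda''$ are not both zero, and both satisfy (5). Hence $\lambda'+\iota\lambda''\ne0$. The $k$-linear forms killing this vector form a proper module over the field $k[\beta^2]=K\otimes k$, so they are zero. $\square$

**(2.3) Lemma.** *i) Every $k$-bilinear or $k$-trilinear form in the components of $y$ in two or three different blocks is the symbol of a determinant function of order 2 or 3.*

*ii) If $T$ is such a trilinear form and $\ell$ is an $\mathbb F_q$-linear form on a fourth block, there is a determinant function of order 4 whose symbol is congruent to $\ell(v)T$ modulo $\ell(By),\ell(B^3y),\ell(B^5y)$.*

*The members of twins are allowed here. If the given form is invariant under the group of a twin, or depends on a double block only modulo $\varepsilon$, the same is true of the function.*

*Proof.* We have
$$c_2=By\wedge B^3y,\qquad c_3=y\wedge B^2y\wedge B^4y,\qquad c_4=v\wedge By\wedge B^3y\wedge B^5y .$$
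The component of $c_3$ in $V_1\otimes V_2\otimes V_3$ is the image of $y_1\otimes y_2\otimes y_3$ under the Vandermonde operator $\prod_{i<j}(B_j^2-B_i^2)$. This operator is invertible, because the blocks have different eigenvalues. It commutes with the groups of the twins and with reduction modulo $\varepsilon$. As $B$ is invertible, the same argument applies to $c_2$ and to $By\wedge B^3y\wedge B^5y$. For ii), take the exterior product with $\ell$ and expand along this row. $\square$

## §3. The genus of the double cover.

Let $a,b$ be the coordinates of $A,A'$. They have no zeros on the affine part of $X$. Let $\phi_0$ be the determinant function belonging to $a\wedge b$, and let $\Phi$ be a sum of determinant functions of order at most 6. We put
$$\tau=\phi_0^{q+1}+\Phi+\Phi^q .$$
Let $\psi_0$ and $\Psi$ correspond to $\phi_0$ and $\Phi$ by Lemma (2.1), and set $f=\phi_0\psi_0+\Psi$. Then

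$$\tau^q-\tau=tf^q,\qquad f=f^Q+tf_1+t^2f_2+t^3f_3, \tag{7}$$

where the $f_i$ are $q$-th powers of functions regular on the affine part.

The function $f_2$ is the sum of the symbols of the terms of $\Phi$ and a polynomial in $a,b$. The function $f_3$ is $-\psi_0^q$ times the symbol of $\phi_0$. This is a non-zero constant times $(ab)^{2q}$, so $f_3$ has no affine zeros.

We consider three conditions.

(C1) There is a double block $U$ of degree 3 such that one term of $\Phi$ is an $\mathbb F_q$-linear form $\ell^*$ on $U$, non-zero on $\varepsilon K$, while all other terms depend on $U$ only modulo $\varepsilon$.

(C2) The function $\tau$ has a pole, say of order $m_x$, at every cusp $x$.

(C3) The affine zeros of $f$ outside $\Omega$ are simple.

**(3.1) Proposition.** *Assume (C1), (C2) and (C3), and let $Z$ be the number of zeros of $f_2$ in $\Omega$. Then the curve $Y$ with function field $k(X)(\sqrt\tau)$ is geometrically irreducible, and*

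$$\#Y(k)\ge N\Bigl(2-\frac1q-\frac1{q^3}\Bigr), \tag{8}$$

$$2g(Y)-2=N\Bigl(\frac4{q-1}+\frac1q-\frac1{q^2}-\frac2{q^3}\Bigr)-\frac{2Z}{q^5}-2(q+2)N_\infty+\sum_{x}\Bigl(\frac{m_x}q+o_x\Bigr). \tag{9}$$

*The sum is over the cusps, and $o_x\in\{0,1\}$ is the residue of $m_x$ modulo 2.*

*Proof.* At a point of $\Omega$ the function $t$ is a local parameter. By (7) the value of $\tau$ there lies in $\mathbb F_q$, and the first four Taylor coefficients of $f$ are the values of $f,f_1,f_2,f_3$. Hence $\operatorname{ord}f\le3$, and a zero of $\tau$ in $\Omega$ has order $1+q\operatorname{ord}f$. Let $n_i$ be the number of zeros of $\tau$ in $\Omega$ with $\operatorname{ord}f\ge i$.

Add $\varepsilon w$, with $w\in K\otimes k$, to the $U$-component of a point of $\Omega$. This leaves $f_2$ unchanged. It changes $(\tau,f,f_1)$ by $(w_0+w_0^q,\,w_1,\,-w_2^q)$, where the $w_i=\ell^*(\varepsilon\beta_0^iw)$ are coordinates on $K\otimes k$. Therefore
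$$n_0=N/q,\qquad n_1=N/q^3,\qquad n_2=N/q^5,\qquad n_3=Z/q^5 .$$

The set $\Omega$ contains $n_0-n_1+n_2-n_3$ zeros of $\tau$ of odd order, and all its zeros together have order $n_0+q(n_1+n_2+n_3)$. By (7), (C2) and (C3), every other zero has order $q$. So the number of affine branch points is
$$n_0-2n_1-2n_3+\Bigl(\sum_x m_x-n_0\Bigr)\Big/q .$$
Now (9) follows from the Hurwitz formula and Proposition (1.1). Since $\tau$ has simple zeros, $Y$ is geometrically irreducible.

Every element of $\mathbb F_q$ is a square in $k$. So $\#Y(k)\ge2(N-n_0)+(n_0-n_1)$, which is (8). $\square$

Condition (C3) can be arranged by a perturbation which leaves the set of possible multiple zeros fixed. A decoupling of this kind is used in [P].

**(3.2) Proposition.** *Let $\Lambda$ be the space of $k$-linear forms on the blocks other than $U$ and the members of twins. For all but $O(N)$ forms $\ell\in\Lambda$, condition (C3) holds after $\Phi$ is replaced by $\Phi+\ell(v)$. This replacement does not change $f_2$.*

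*Proof.* At a multiple zero of $f$ with $t\ne0$, formula (7) gives
$$f_1+tf_2+t^2f_3=0,\qquad f_1+2tf_2+3t^2f_3=0 .$$
So $f_2+2tf_3$ vanishes there. This function does not depend on $\ell$. It is non-zero, since its derivative is $2f_3$. It has bounded degree on every sheet, so it has $O(N)$ zeros.

The replacement adds $\bar\ell(Bv)$ to $f$. It therefore suffices to show that a non-zero $\ell\in\Lambda$ has no affine zero outside $\Omega$, for then each of the $O(N)$ points excludes at most one form.

At such a zero the identity $\ell(v)^Q-\ell(v)=t\,\bar\ell(Bv)^q$ gives $\operatorname{ord}\ell(v)=q\operatorname{ord}\bar\ell(Bv)$. Repeating this, we see that the order is divisible by every power of $q$. So $\ell(v)$ vanishes identically. But the fibre over $t=0$ of each block spans $V\otimes k$ for that block and is stable under $v\mapsto-v$. Hence $\ell=0$. $\square$

## §4. Four counting lemmas.

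**(4.1) Lemma.** *Consider a list of at most $h^3$ vectors in $\{0,1\}^r$, with repetitions allowed. There is a system of $O(h^2+rh)$ equations of degree at most 2 over $k$, in $O(rh)$ unknowns, whose solutions are non-zero and correspond bijectively to the entries of the list. The values of $r$ of the unknowns at a solution form the corresponding entry.*

*Proof.* Place the entries at distinct positions $(i,j,l)$ with $1\le i,j,l\le h$. Append one more coordinate, equal to 1 at the occupied positions, and put zero vectors at the other positions.

The equations $\sum x_i=1$ and $x_ix_j=0$ for $i\ne j$ force $x\in k^h$ to be a standard basis vector. Take three such vectors $x,x',x''$. For each of the $r+1$ coordinate functions $T(i,j,l)$, introduce unknowns $u_1,\dots,u_h,u$ with the equations
$$u_l=\sum_{i,j}T(i,j,l)x_ix'_j,\qquad u=\sum_lu_lx''_l .$$
Finally, require $u=1$ for the appended coordinate. $\square$

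**(4.2) Lemma.** *Let $d_0>\dots>d_I$ satisfy $d_i\le2d_{i+1}$ and $d_I\in\{3,4\}$. For $\epsilon\in\{0,1\}^{I+1}$ put*
$$\kappa(\epsilon)=\prod_{\epsilon_i=0}(Q^{d_i}-1)\prod_{\epsilon_i=1}(-1).$$
*Every integer between 0 and $\kappa(0)$ is a sum of $O(\sum d_i)$ values of $\kappa$.*

*Proof.* We have $d_i\le d_I+\sum_{j>i}d_j$, so consecutive subset sums of the $d_i$ differ by at most 4. Choosing one subset for each sum gives values $\kappa_0,\kappa_1,\dots,\kappa_s$ of $\kappa$ with $\kappa_0=\pm1$, $\kappa_s=\kappa(0)$ and $|\kappa_{j+1}|\le2Q^4|\kappa_j|$. By induction the sums $\sum a_j\kappa_j$ with $0\le a_j\le2Q^4$ form an interval of integers. This interval contains 0 and $\kappa(0)$. $\square$

**(4.3) Lemma.** *Let $i(\Gamma)$ be the number of independent sets of vertices of a graph $\Gamma$. On graphs with $2s$ vertices, $i(\Gamma)$ takes $2^s$ consecutive values.*

*Proof.* Adding an isolated vertex doubles $i(\Gamma)$. Adding a vertex joined to all others increases it by 1. Performing both operations, in one order or the other, turns $i$ into $2i+1$ or $2i+2$. $\square$

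**(4.4) Lemma.** *For every real number $x$ and every $J\geq 6$ there are even integers $j_\nu\ge6$, with $\sum j_\nu=O(J^2)$ and with each $j$ occurring at most $q^j/(10j)$ times, such that*
$$\sum_\nu\log\bigl((q^{j_\nu}+1)(Q^{j_\nu}-1)\bigr)\equiv x+O(q^{-J})\pmod{\log Q}.$$

*Proof.* We may assume $0\le x<\log Q$. Modulo $\log Q$, the term belonging to $j$ is $x_j=\log\bigl((1+q^{-j})(1-Q^{-j})\bigr)$, which lies between $q^{-j}/2$ and $q^{-j}$. For the even $j$ from 6 up to $J$ in turn, subtract $x_j$ from $x$ as often as is allowed while the remainder stays non-negative.

Since $\sum1/j$ diverges, the remainder drops below $x_j$ at some $j=O(1)$. From then on each step needs at most $x_j/x_{j+2}\le2Q$ terms, and the limit on multiplicities plays no role. $\square$

## §5. Curves of prescribed genus.

Let $g$ be a sufficiently large integer and put $n=\lfloor\log_Qg\rfloor$. We set
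$$M=\lceil n^{0.35}\rceil,\qquad m=\lceil n^{0.8}\rceil,\qquad d=\lceil n^{0.1}\rceil,\qquad s=\lceil6m\log_2q\rceil .$$
Further we put $d_0=\lfloor n/3\rfloor$ and $d_{i+1}=\lceil d_i/2\rceil$, stopping at the first $d_I\le4$. We use the following blocks, together with some twins.

| blocks | kind | degree | purpose |
|---|---|---|---|
| $A,A'$ | simple | $1$ | the function $\phi_0$ |
| $L,L'$ | simple | $M$ | the unknowns of (4.1) |
| $D_0,\dots,D_I$ | simple | $d_i$ | the numbers of (4.2) |
| $G_1,\dots,G_{2s}$ | simple | $d$ | the vertices of (4.3) |
| $H$ | simple | $n'$ | the size of $N$ |
| $U$ | double | $3$ | condition (C1) |
| $W,W'$ | double | $m$ | imposing equations |
| $F$ | full | $5$ | condition (C2) |
| $S$ | full | $m$ | condition (C3) |

I. *The curve $X$.*

Put
$$\pi_2=\frac{q^2}{(q+1)^2},\qquad \pi_6=\frac{q}{(q+1)^2}\Bigl(\frac{q^M}{q^M+1}\Bigr)^2,\qquad \eta=q^{-4M-27},$$
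$$\rho=\frac4{q-1}+\frac1q-\frac1{q^2}-\frac2{q^3}-\frac2{q^7}+\pi_2\frac{q+1}q\delta_2+\pi_6\delta_6+(1-\pi_2-\pi_6)\delta_5 .$$
Since $(q+1)\delta_2>q/(q-1)^2>q\delta_6$, we have

$$\frac4{q-1}<\rho\le\frac4{q-1}+\frac1q+\frac2{q^3}. \tag{10}$$

By (4) and Lemma (4.4) with $J=5M$, we can choose first the degrees $j_\nu$ of the twins and then $n'$ in such a way that

$$(\rho+\eta)N=2g\,\bigl(1+O(q^{-5M})\bigr). \tag{11}$$

Here $\sum j_\nu=O(n^{0.7})$ and $n'=n/3+o(n)$. By the count at the beginning of §1 there are enough eigenvalues in every degree.

For two different blocks $G,G'$ among $D_1,G_1,\dots,G_{2s}$, consider the set of products of six eigenvalues, one from each of $A,L,L',D_0,G,G'$. We need these sets to be pairwise disjoint. For this, choose the eigenvalues of the $G_i$ last, independently and at random. Given two different pairs, some $G_i$ belongs to exactly one of them. So each coincidence of products, or of eigenvalues, has probability at most $4q^{-d}$. There are only $n^{O(1)}$ coincidences to avoid, so a suitable choice exists. This fixes $X$.

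Call $U,W,W',S,H,G_1,\dots,G_{2s}$ the *auxiliary* blocks. Let $N_*$ be the product of the degrees (4) over these blocks and the twins, and put
$$N_D=\prod_i(Q^{d_i}-1),\qquad P=q^m\,Q^{2m+3}\prod_\nu Q^{j_\nu}.$$
Then $P$ is a power of $p$, and

$$P\le q^{6m},\qquad N_*=Q^{n/3+o(n)},\qquad N_D=Q^{2n/3+o(n)},\qquad N_*N_D\ge Nq^{-4M-19}. \tag{12}$$

II. *The function $\Phi$.*

This function depends on a graph $\Gamma$ with vertices $G_1,\dots,G_{2s}$ and on a list $\mathcal L$ of $O(n)$ vectors $(\epsilon_*,\epsilon)\in\{0,1\}\times\{0,1\}^{I+1}$.

For each block $G$ in the table, fix a non-zero $\mathbb F_q$-linear form $\ell_G$ on its field $K$. For a double block we apply it modulo $\varepsilon$, and for a full block we apply it to the first component. We use the coordinates
$$\alpha=a^q,\qquad\alpha'=b^q,\qquad\xi_i=\ell_L(B^iy),\qquad\xi_i'=\ell_{L'}(B^iy)\qquad(0\le i<M).$$
We let $w_1,\dots,w_m$ and $w'_1,\dots,w'_m$ be the coordinates of the $\varepsilon$-parts of $y$ in $W$ and $W'$. On $\Omega$ these $2m$ coordinates range freely over $k$.

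Apply Lemma (4.1) to $\mathcal L$. It needs $O(n^{1/3}\log n)$ unknowns. We take $\epsilon_*=\xi_0$, take the other unknowns among the $\xi_i$ with $i\geq9$, and add the equation $\xi_i=0$ for every unused $i$. We write each equation as a bilinear form in $(\alpha,\xi)$ and $(\alpha',\xi')$ which gives back the equation when $\alpha=\alpha'=1$ and $\xi=\xi'$. To these we add
$$\alpha-\alpha',\qquad\alpha\alpha'-\alpha,\qquad\xi_i-\xi_i',\qquad\text{the coordinates of }\ y_F-\alpha y_F^0,$$
where $y_F^0$ is one of the values of the $F$-component $y_F$ of $y$ on $\Omega$. Call all these polynomials $E_\nu$; there are at most $m$ of them. As $\alpha\neq0$, their common zeros in the fibre over $t=0$ of the blocks $A,A',L,L',F$ correspond bijectively to the entries of $\mathcal L$.

For a twin with components $y',y''$, the product $y'y''$ lies in $K\otimes k\cong K\times K$. The condition that its first component equals 1 is a system of equations $T_\nu=\gamma_\nu$, with invariant $k$-bilinear forms $T_\nu$. All twins together give at most $m$ such equations.

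We let $\Phi$ be the sum of the following terms. Those in d) and e) exist by Lemma (2.3).

a) A linear form $\ell^*$ on $U$ as in (C1).

b) The function of order 5 attached to $F$ in Lemma (2.2) iv).

c) The functions of order 6 belonging to $\ell_A\wedge\ell_LB\wedge\ell_{L'}\wedge\ell_{D_0}\wedge\ell_G\wedge\ell_{G'}$, where $\{G,G'\}$ runs through the edges of $\Gamma$ and the pairs $\{D_1,G_i\}$.

d) Functions of order 2 and 3 with total symbol
$$\gamma\alpha\alpha'+\sum_\nu w_\nu E_\nu+\sum_{i=0}^I\epsilon_i\,\ell_{D_i}(y)+\epsilon_*\sum_{G\ \text{auxiliary}}\ell_G(y)-\epsilon_*\sum_\nu\gamma_\nu w'_\nu .$$
The constant $\gamma\in k$ is chosen in the next proof.

e) A function of order 4, involving only $L$, $W'$ and the twins, whose symbol is congruent to $\ell_L(v)\sum_\nu w'_\nu T_\nu$ modulo $\xi_1,\xi_3,\xi_5$.

f) A linear form in $\Lambda$ for which (C3) holds.

The form in f) exists by Proposition (3.2). Indeed, because of the block $S$, the degrees (4) give $N/\#\Lambda\le q^{-m+O(n^{0.7})}$. Condition (C1) holds by construction.

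**(5.1) Proposition.** *For a suitable $\gamma$ the number of zeros of $f_2$ in $\Omega$ is $Z=(N-\Sigma)/Q$, where*
$$\Sigma=N_*\sum_{(0,\epsilon)\in\mathcal L}\kappa(\epsilon)\ \pm\ P\sum_{(1,\epsilon)\in\mathcal L}\kappa(\epsilon)$$
*and the sign does not depend on $\mathcal L$. Every multiple of $P$ between 0 and $N_*N_D/2$ occurs as $\Sigma$.*

*Proof.* Let $\chi$ be a non-trivial additive character of $k$. We compute $\sum_\Omega\chi(f_2)$.

The $w_\nu$ occur in $f_2$ only through $\sum w_\nu E_\nu$. Summing over them gives a factor $Q^m$ and restricts the sum to the common zeros of the $E_\nu$. There $\xi_1=\dots=\xi_8=0$. So the row $\ell_LB$ vanishes on all six factors of $c_6$, and the symbols in c) are zero. Moreover $\ell_L(v)=\xi_0^q=\epsilon_*$. The contributions of $\phi_0\psi_0$ and of b) are constants, since the components in $A,A',F$ are fixed. For a suitable $\gamma$ we are therefore left with
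$$f_2=1+\sum_i\epsilon_i\ell_{D_i}(y)+\epsilon_*\Bigl(\sum_{G\ \text{auxiliary}}\ell_G(y)+\sum_\nu w'_\nu(T_\nu-\gamma_\nu)\Bigr).$$

The sum over the blocks $D_i$ gives $\kappa(\epsilon)$. If $\epsilon_*=0$, the auxiliary blocks and the twins give $N_*$, including the factor $Q^m$ found above.

Now let $\epsilon_*=1$. Each simple auxiliary block gives $-1$, the block $S$ gives $-q^m$, and $U$ gives $-Q^3$. Each of $W,W'$ gives $-Q^m$, and the sum over the $w'_\nu$ imposes $T_\nu=\gamma_\nu$. For a twin of degree $j$ these equations have $(q^j-1)Q^j$ solutions, that is, $Q^j$ modulo $K^*$. The product of all these factors is $\pm P$.

Thus $\sum_\Omega\chi(f_2)=\chi(1)\Sigma$. Summing over all characters, including the trivial one, gives $QZ=N-\Sigma$.

Finally, let $0\le Px\le N_*N_D/2$. Write $x=N_*x_1\pm x_2$ with $0\le x_2<N_*$. By (12), both $Px_1$ and $x_2$ lie between 0 and $N_D$. Lemma (4.2) provides a list of length $O(n)$ with $\Sigma=Px$. $\square$

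**(5.2) Proposition.** *Condition (C2) holds, and $g(Y)=g_0(\Gamma)+\Sigma/q^7$ with an integer $g_0(\Gamma)$ that does not depend on $\mathcal L$. Moreover:*

*i) $2g_0(\Gamma)=\rho N+O(Nq^{-m})$ for every $\Gamma$;*

*ii) as $\Gamma$ varies, $g_0(\Gamma)$ takes every residue modulo $P$.*

*Proof.* We apply Lemma (2.2) on a sheet. The term b) has degree $\delta_5$. A term in c) has degree $\delta_6$ if its six blocks are large, and by our choice of eigenvalues such terms do not cancel. All remaining terms of $\Phi$ have degree at most $\delta_4$. Further, $\deg\phi_0=\delta_2$ if $A$ and $A'$ are large, and $\deg\phi_0\le0$ otherwise. So there are three types of cusps.

*Type 2:* $A$ and $A'$ are large. Then $\deg\tau=(q+1)\delta_2$, and $m_x$ is even.

*Type 6:* $A'$ is small and the six blocks of some term in c) are large. Then $\deg\tau=q\delta_6$.

*Type 5:* all other cusps. Then $\deg\tau=q\delta_5$.

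This proves (C2). For type $r\in\{5,6\}$ we have $m_x/q=w_x(q^{-1}+\dots+q^{-r})$, so $m_x\equiv r\pmod 2$. The types do not depend on $\mathcal L$ or on the form in f). The formula for $g(Y)$ now follows from (9) and Proposition (5.1), with $g_0(\Gamma)$ the genus obtained from the empty list.

We have $\sum_x m_x=\sum_{\text{sheets}}\deg\tau$. By Proposition (1.1) iv), on all but $O(Nq^{-m})$ sheets the blocks $D_0$, $D_1$ and at least one $G_i$ are large. So the proportions of sheets of types 2 and 6 are $\pi_2$ and $\pi_6+O(q^{-m})$. Also $N_\infty=O(Nq^{-m})$. Substituting this and $Z=N/Q$ in (9) gives i).

The type of a cusp can depend on $\Gamma$ only if $A,L,L',D_0$ are large and $A',D_1$ are small. Such a cusp has type 5 if the large $G_i$ form an independent set of $\Gamma$, and type 6 otherwise. Its contribution to (9) as type 5, minus its contribution as type 6, is $1-w_xq^{-6}$. This is congruent to 1 modulo $P$, because $q^{d_0}$ divides $w_x$.

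By Proposition (1.1) iii), the number of these cusps with a given set of large $G_i$ is a number $C$ that is prime to $p$ and does not depend on the set. Hence
$$2g_0(\Gamma)-2g_0(\Gamma')\equiv C\,\bigl(i(\Gamma)-i(\Gamma')\bigr)\pmod P .$$
Since $P$ is odd and $2^s\ge P$, Lemma (4.3) gives ii). $\square$

**(5.3) Theorem.** *Let $q\ge5$ be an odd prime power. Then*
$$\liminf_{g\to\infty}\frac{N_{q^2}(g)}g\ \ge\ \frac{2\,(2-q^{-1}-q^{-3})}{4(q-1)^{-1}+q^{-1}+2q^{-3}}\ >\ \frac{4q-6}5 .$$

*Proof.* Given a large $g$, construct $X$ as above. By Proposition (5.2) ii) there is a graph $\Gamma$ with $g_0(\Gamma)\equiv g\pmod P$. By (11) and Proposition (5.2) i),
$$2g-2g_0(\Gamma)=\eta N+O(Nq^{-5M}),$$
so $0\le g-g_0(\Gamma)\le\eta N$. By (12), the number $q^7(g-g_0(\Gamma))$ is then a multiple of $P$ between 0 and $N_*N_D/2$. Proposition (5.1) gives a list with this value of $\Sigma$, and the resulting curve $Y$ has genus exactly $g$.

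The first inequality now follows from (8), (10) and (11), since $\eta\to0$ as $g\to\infty$. After clearing denominators, the second inequality becomes
$$\frac8{q-1}-\frac4q-\frac8{q^2}+\frac2{q^3}>0,$$
which holds because $8/(q-1)>8/q+8/q^2$. $\square$
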